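# Critical pinning: The dip of a growing surface at an arbitrary tilt

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stationary dip caused by a point defect in the single-step growth model, or equivalently by a slow bond in the totally asymmetric exclusion process on a ring of length $L$. For every defect strength, one formula gives the dip at all tilts away from the extreme ones, with an error of at most $L^{2/5}$ times logarithms. At a critical tilt the surface is weakly pinned, with exponent exactly $\gamma=1/2$. The crossover to strong pinning takes place in a window of tilts of width $L^{-1/2}$ and has an explicit universal scaling function. In this window the surface converges to a Brownian motion conditioned on its endpoint. We also obtain the finite-size scaling of the growth velocity. The proofs compare the growth at the defect with a random walk constrained by its own delayed past.

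## 1. Introduction

A defect inherited by every new layer of a growing crystal slows down deposition at one place, and the surface develops a dip. The basic question is how its depth $d$ depends on the length $L$ of the sample. If $d\sim L^\gamma$, the pinning is called *strong* for $\gamma=1$ and *weak* for $0<\gamma<1$ [1]. The standard test case is the single-step model. It is equivalent to the blockage problem of Janowsky and Lebowitz [2], with $N$ particles on a ring. The density $N/L$ measures the tilt, and $N=L/2$ is the horizontal surface.

Slanina and Kotrla [1] solved the two-particle problem and built an approximate renormalization map from it. They found weak pinning with $\gamma=0.58496$ for the horizontal surface, and a tilt-dependent exponent otherwise. Simulations by Ha, Timonen and den Nijs [3] also suggested that a weak defect creates no macroscopic queue.

Seppäläinen [4] proved the hydrodynamic limit on the line in terms of the maximal current $J_c=\rho_c(1-\rho_c)$ that the defect can carry. Basu, Sidoravicius and Sly [5] showed that $\rho_c<1/2$ for every defect, however weak. These results lead to strong pinning for all densities in $(\rho_c,1-\rho_c)$, including the horizontal surface. Basu, Sarkar and Sly [6] constructed invariant measures on the line. Sarkar, Sly and Zhang [7] showed that $1/4-J_c$ vanishes faster than any power of the defect strength.

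These works do not give the dip on a ring at scales below $L$, so they leave open whether weak pinning occurs at all. The neighbourhood of $\rho_c$ has been analysed in simplified models with deterministic motion in the bulk, by Schütz [8] and by Yukawa, Kikuchi and Tadaki [9]. We know of no corresponding result for the single-step model, whose bulk is noisy and whose stationary state is unknown.

Here we prove that, for $N\le L/2$ and up to logarithms in the error term,

$$d=\sigma\sqrt L\;\Psi\!\Big(\frac{K}{\sigma\sqrt L}\Big)-\frac{K_+^2}{(1-2\rho_c)L}+O(L^{2/5}),\qquad K=N-\rho_cL .$$

The constant $\sigma>0$ depends only on the defect strength, and $K_\pm=\max(\pm K,0)$. The scaling function is

$$\Psi(z)=z+\frac{\varphi(z)}{\Phi(z)},$$

where $\varphi$ and $\Phi$ are the standard normal density and distribution function. At the critical tilt this gives $d\simeq\sigma\sqrt{2L/\pi}$.

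Section 2 defines the model and lists the known results that we use. Section 3 analyses paths in the associated last passage problem, and section 4 reduces it to a solvable process with a delay. The theorems are stated and proved in section 5 and discussed in section 6.

## 2. Single-step model with a slow site

The heights satisfy $|h(x)-h(x-1)|=1$ and $h(x+L)=h(x)+L-2N$. Each local minimum is raised by 2 at rate 1, except at $x\equiv0 \pmod L$, where the rate is $r=1-\alpha$. We fix $0<\alpha<1$.

Put a particle at $x$ if $h(x)<h(x-1)$. Deposition at $x$ then moves a particle from $x$ to $x+1$. Let $N_x$ be the number of particles on the sites $1,\dots,x$, let $\bar N_x$ be its stationary mean, and let $J$ be the stationary current. The growth velocity is $2J$, and the dip defined in [1] is

$$d=\frac1L\sum_{x=1}^L\Big\langle h(x)-h(0)-\frac xL\big(h(L)-h(0)\big)\Big\rangle=\frac2L\sum_{x=1}^L\Big(\frac{Nx}{L}-\bar N_x\Big).\tag{1}$$

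Reflection exchanges $N$ with $L-N$ and preserves $d$. We assume throughout that $\rho_0L\le N\le L/2$, with $\rho_0>0$ arbitrarily small and fixed.

Constants $c,C$ may depend on $\alpha$ and $\rho_0$. We write $\tilde O(f)$ for $O(f\log^CL)$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(L^{-p})$ for every $p$. Polynomially many such events hold simultaneously. All variables that we average have second moments polynomial in $L$, so inequalities valid w.o.p. may be averaged.

### Jump times

We use the periodic last passage representation (see e.g. [10]). Unroll the ring and label the particles from right to left. Let $T(x,k)$ be the time at which particle $k$ leaves site $x$. Then

$$T(x,k)=\max\{T(x-1,k),\,T(x+1,k-1)\}+\omega(x,k).\tag{2}$$

The vertices $(x+L,k)$ and $(x,k+N)$ are identified. On the resulting cylinder the weights $\omega$ are independent exponentials, of rate $r$ on the defect $x\equiv0$ and of rate 1 elsewhere.

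We start from the stationary law of the configuration seen just after a jump across the slow bond, made by particle 0 at time 0. The inversion formula of Palm calculus and Little's law [11] give, for any observable $F$ and for $0\le x\le L$, $k\ge1$,

$$\langle F\rangle=\frac Jn\,\mathbb E\int_{T(0,k)}^{T(0,k+n)}F\,dt,\qquad \mathbb E\,T(x,k)=\frac{k+\bar N_x}{J}.\tag{3}$$

Only labels $k\le2L^3$ will occur. We use (2) only for labels above $L^2/2$, where all jumps concerned take place after time 0.

A *path* makes steps $(1,0)$ and $(-1,1)$. Its weight is the sum of $\omega$ over its vertices, the first one excluded. A *geodesic* has maximal weight among the paths on the cylinder with the same endpoints. The increment of $T$ along any path is at least the weight of the path. Tracing back the maximum in (2) gives a geodesic along which equality holds.

A path with displacement $(y,n)$ has $2n+y$ steps. Put

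$$g(y,n)=(\sqrt{n+y}+\sqrt n)^2\le2(2n+y).$$

For $\rho\ne1/2$, direct expansion gives

$$\rho(1-\rho)\,g(y,n)=n+\rho y-q_\rho(y,n),\tag{4}$$

where

$$q_\rho=\big(\rho\sqrt{n+y}-(1-\rho)\sqrt n\big)^2=\frac{(1-2\rho)^2\,(n-\nu_\rho(y))^2}{\big(\rho\sqrt{n+y}+(1-\rho)\sqrt n\big)^2},\qquad\nu_\rho(y)=\frac{\rho^2y}{1-2\rho}.$$

### Known results

**(F1)** Let $G(y,n)$ be the maximal weight in the plane when all rates are 1. Then $\mathbb EG\le g$, by Rost's theorem [12] and superadditivity. If $n/(n+y)$ stays in a compact subset of $(0,\infty)$, then $\mathbb P(|G-g|>t(2n+y)^{1/3})\le Ce^{-ct}$ ([13]; see also [7, Theorem 2.1]).

**(F2)** Let $F$ be the maximal weight over a family of paths of at most $D$ steps. Then $\mathbb P(|F-\mathbb EF|>t)\le2\exp(-c\min\{t,t^2/D\})$. This is Talagrand's inequality for exponential variables [14].

**(F3)** In the plane with a single defect line $x=0$, let $S(j,k)$ be the maximal weight from $(0,j)$ to $(0,k)$. Then $1/J_c:=\lim\mathbb ES(0,n)/n>4$ [5, Theorem 2]. We define $\rho_c<1/2$ by $\rho_c(1-\rho_c)=J_c$ and put $v=1-2\rho_c$.

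**(F4)** Let $\zeta_1,\dots,\zeta_n$ be i.i.d. with mean 0, variance 1 and $\mathbb Ee^{c|\zeta_1|}\le C$. They can be coupled with i.i.d. standard normals $\zeta_i'$ so that $\max_j|\sum_{i\le j}(\zeta_i-\zeta'_i)|$ exceeds $C'\log n+t$ with probability at most $C'e^{-c't}$. The constants $c',C'$ depend only on $c,C$ (Sakhanenko [15]).

## 3. Paths along the defect and through the bulk

An *excursion* of span $t$ is a path from $(0,j)$ to $(0,j+t)$ that does not meet the defect in between. The localization of geodesics at a defect line and the resulting Gaussian fluctuations are known [5, 6]. We need explicit errors, so we give a proof.

**Lemma 1.** *There is $\sigma_0>0$ such that, for all $n$,*

$$|\mathbb ES(0,n)-n/J_c|\le C,\qquad\big|\sqrt{\operatorname{Var}S(0,n)}-\sigma_0\sqrt n\big|\le C .$$

*Proof.* By (F3) there are $\delta>0$ and $n_0$ with $\mathbb ES(0,n)\ge(4+3\delta)n$ for $n\ge n_0$. Cut an interval of length $t\ge n_0$ into pieces with lengths in $[n_0,2n_0)$, and let $V_t$ be the sum of $S$ over the pieces. Set $V_t=0$ for $t<n_0$. Let $U_t$ be the maximal weight of an excursion over the same interval. By (F1), $\mathbb EU_t\le4t+C$, so (F2) gives

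$$\mathbb P\big(V_t\le(4+2\delta)t\big)+\mathbb P\big(U_t\ge(4+\delta)t\big)\le Ce^{-ct}.\tag{5}$$

A geodesic can contain such an excursion only if $U_t\ge V_t$.

The difference $S(0,a+b)-S(0,a)-S(a,a+b)$ is nonnegative. It is at most the weight of the excursion of the geodesic that straddles $a$, and it is zero if there is none. Its second moment is therefore at most $\sum_t t\,\mathbb E[U_t^2;\,U_t\ge V_t]\le C$. Thus the means are additive up to a constant, which proves the first claim.

Let $s_n$ be the standard deviation of $S(0,n)$. Consecutive pieces are independent, so $|s_{kn}-\sqrt k\,s_n|\le C(k-1)$. Taking $k=2$ shows that $s_{2^in}/\sqrt{2^in}$ has a limit $\sigma^{(n)}$, with $|s_n-\sigma^{(n)}\sqrt n|\le C$. Taking $n=2^i\to\infty$ shows that $\sigma^{(k)}=\sigma^{(1)}=:\sigma_0$ for all $k$.

To see that $\sigma_0>0$, write $S=S(0,n)$ and $\omega_k=\omega(0,k)$. Integration by parts gives $\operatorname{Cov}(S,r\omega_k)=\mathbb E[\omega_k\,\partial S/\partial\omega_k]$. The sum over $k$ is the mean weight that the geodesic collects on the defect. By (F1) this is at least $\mathbb ES-4n$. The inequalities of Bessel and Cauchy–Schwarz give $\operatorname{Var}S\ge(\mathbb ES-4n)^2/n$ for large $n$. Hence $\sigma_0\ge1/J_c-4$. ∎

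The constant in our formulas is

$$\sigma^2=J_c^3\sigma_0^2/v .$$

We return to the ring and put $\rho_*=\min\{\rho_c,N/L\}$. An excursion of span $t$ is now of one of three kinds:

- a *return*, with displacement $(0,t)$;
- a *forward crossing*, with displacement $(L,t-N)$, so that $t\ge N$;
- a *backward crossing*, with displacement $(-L,t+N)$, so that $t\ge L-N$.

**Lemma 2.** *There is a constant $A$ such that the following hold w.o.p.*

*(a) No geodesic makes $AL$ consecutive steps off the defect. Each excursion of a geodesic is a return of span at most $\log^2L$ or a forward crossing of span at most $AL$.*

*(b) Let $\rho\in\{\rho_*,\rho_c,1-\rho_c\}$. A path with displacement $(y,n)$, at most $2AL$ steps and no interior defect vertex has weight at most*

$$\frac{n+\rho y}{\rho(1-\rho)}-\frac{c\,(n-\nu_\rho(y))^2}{L}+\tilde O(L^{1/3}).$$

*(c) Let $2n+y=O(L)$, with $n/(n+y)$ in a fixed compact subset of $(0,\infty)$. From each vertex there is a path with displacement $(y,n)$ and weight at least $g(y,n)-\tilde O(L^{1/3})$.*

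*Proof.* (a) By (F1) and (F2), every stretch of $D=AL$ steps off the defect has weight at most $(2+\delta/2)D$ w.o.p. Another path with the same endpoints goes straight to the defect, follows it over a span of at least $D/2-L$, and goes straight to the endpoint. By (5) it can be chosen with weight at least $(4+2\delta)(D/2-L)$. This is larger if $A$ is large.

Since $N\le L/2$, returns and backward crossings of span $t$ have at most $2t$ steps. So (5) applies to them, and a geodesic contains none with $t>\log^2L$. This excludes all backward crossings.

(b) Between two defect lines the weights are i.i.d. of rate 1. Hence, apart from the weight of its last vertex, the path is dominated by a copy of $G(y,n)$. If $n/(n+y)\in[1/C,C]$, use (F1). Otherwise, for $C$ large, $q_\rho\ge c(2n+y)$, and (F2) gives $G\le g+q_\rho/2+\tilde O(1)$ w.o.p. In both cases the claim follows from (4) and $q_\rho\ge c(n-\nu_\rho(y))^2/L$.

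(c) Cut the displacement into a bounded number of nearly equal parts, each with fewer than $L$ steps. No two vertices available to one part are identified, and their weights dominate those of rate 1. Apply (F1) to each part. ∎

The *reward* of a path from $(0,j)$ to $(0,k)$ is $J_c$ times its weight, minus $k-j$. Put

$$X_k=J_cT(0,k)-k,\qquad \ell=\lceil L^{2/3}\rceil,\qquad e_{jk}=L^{1/3}\Big(1+\frac{k-j}L\Big).$$

Then $X_k-X_j$ is at least the reward of any such path, with equality along a traced-back geodesic.

**Lemma 3.** *On an enlarged probability space there are i.i.d. centred normal variables $w_i$, of variance $s^2=J_c^2\sigma_0^2\ell$, with the following property. Let $W_{i\ell}=w_1+\dots+w_i$, interpolated linearly. Then w.o.p., for all $j\le k$:*

*(a) some path from $(0,j)$ to $(0,k)$ has reward at least $W_k-W_j-\tilde O(e_{jk})$;*

*(b) every such path made of returns of span at most $\log^2L$ has reward at most $W_k-W_j+\tilde O(e_{jk})$.*

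*Proof.* Paths over a span of at most $\ell$ do not feel the periodicity. So the variables $\xi_i=J_cS((i-1)\ell,i\ell)-\ell$ are i.i.d. and have the same law as in the plane. By Lemma 1 their mean is $O(1)$ and their standard deviation is $s+O(1)$. By (F2), (F4) applies to their standardized versions uniformly in $L$. Hence w.o.p., over any $n$ consecutive blocks,

$$\sum(\xi_i-w_i)=\tilde O(L^{1/3}+n).$$

Over an incomplete block, both $J_cS(j,k)-(k-j)$ and $W_k-W_j$ are $\tilde O(L^{1/3})$. Concatenating the optimal paths of the blocks proves (a).

For (b), replace each excursion that straddles a multiple $i\ell$ by a path through $(0,i\ell)$. All weights are at most $\log^2L$ w.o.p., so each replacement loses at most $\tilde O(1)$. The new path splits along the blocks, and the same estimates apply. ∎

We also use the Gaussian bound $|W_k-W_j|=\tilde O(\sqrt{|k-j|})$, valid w.o.p., and the elementary inequality

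$$\tilde O(\sqrt{|i|})-c\,i^2/L\le\tilde O(L^{1/3}).\tag{6}$$

## 4. Random walk with a delay

A geodesic can follow the defect and collect the increments of $W$, or go once around the ring and collect an almost deterministic reward. We first compute that reward. Put

$$J_*=\rho_*(1-\rho_*),\qquad\mu=J_c/J_*-1,$$

so that $\mu$ is of order $K_-/L$. Let $m$ be the multiple of $\ell$ nearest to $N+\nu_{\rho_*}(L)$, and let

$$b=\mu m-K_+ .$$

Then $m$ is of order $L$. For $|K|\le\ell$ we have

$$m=J_cL/v+O(\ell),\qquad b=-K+O(L^{1/3}).\tag{7}$$

Note that $N-\rho_*L=K_+$ and $\mu K_+=0$. By Lemma 2(b) with $\rho=\rho_*$, a forward crossing of span $t\le AL$ has reward at most

$$b+\mu(t-m)-c(t-m)^2/L+\tilde O(L^{1/3}).\tag{8}$$

By Lemma 2(c) and (4), for each $j$ some path from $(0,j)$ to $(0,j+m)$ has reward at least $b-\tilde O(L^{1/3})$.

Thus $X$ should behave like $W$, pushed upwards just enough to keep $X_{j+m}-X_j\ge b$. This is the Gaussian analogue of a closed queueing network with one server and one delay line. The throughput of that network is given by Erlang's loss formula, whose asymptotics contain $\varphi/\Phi$ [16]. We construct a version of the Gaussian process whose stationary law is exact.

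Let $p=m/\ell$. Let $\mathsf P$ be the law of $p$ independent $\mathcal N(0,s^2)$ variables conditioned on their sum being at least $b$. Draw $(w'_{1-p},\dots,w'_0)$ from $\mathsf P$, independently of everything else. For $i\ge1$ put

$$\theta_i=b-(w'_{i-p+1}+\dots+w'_{i-1}).$$

If $w_i\ge\theta_i$, set $w_i'=w_i$. Otherwise draw $w'_i$ afresh from $\mathcal N(0,s^2)$ conditioned to be at least $\theta_i$. Let $Y_{i\ell}=w_1'+\dots+w_i'$, interpolated linearly.

**Lemma 4.** *(a) Any $p$ consecutive variables $w'_i$ have law $\mathsf P$. The difference $Y-W$ is nondecreasing, and $Y_{j+m}-Y_j\ge b$ for all $j$.*

*(b) W.o.p., $w_i'\ne w_i$ implies $Y_{i\ell}-Y_{i\ell-m}\le b+\tilde O(L^{1/3})$.*

*(c) W.o.p., $Y_k-Y_j=\mu(k-j)+\tilde O(\sqrt{|k-j|})$ whenever $|k-j|=O(L)$.*

*Proof.* Given the past, $w_i'$ is normal and conditioned to be at least $\theta_i$. This is the conditional law of one coordinate under $\mathsf P$, given the others. Since $\mathsf P$ is exchangeable, the first claim follows by induction. The rest of (a) holds by construction.

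For a standard normal $Z$ and $z\ge-\log L$,

$$\mathbb P(Z>z+2\log L\mid Z\ge z)\le2e^{-(\log L)^2/2}.$$

W.o.p. all $w_i\ge-s\log L$. Then $w_i'\ne w_i$ implies $\theta_i>-s\log L$, and so $w_i'-\theta_i\le2s\log L$ w.o.p. This is (b).

The sum $\Sigma$ of $p$ consecutive $w_i'$ is normal with variance $\tau^2=J_c^2\sigma_0^2m$, conditioned to be at least $b$. Since $b_+=\mu m$, it equals $\mu m+\tilde O(\sqrt L)$ w.o.p. Given $\Sigma$, the partial sums form a Gaussian bridge. This proves (c). ∎

Define the *backward route* from a multiple of $\ell$ as follows. From $i\ell$, step to $(i-1)\ell$ if $w_i'=w_i$, and jump to $i\ell-m$ otherwise.

**Lemma 5.** *The following hold w.o.p.*

*(a) Every geodesic from $(0,j)$ to $(0,k)$ has reward at most $Y_k-Y_j+\tilde O(e_{jk})$.*

*(b) If $j$ lies on the backward route from $k$, then $X_k-X_j\ge Y_k-Y_j-\tilde O(e_{jk})$.*

*(c) If $|k-j|=O(L)$, then $|X_k-X_j|=\tilde O(\lambda)$, where $\lambda=\sqrt L+K_-$.*

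*Proof.* (a) By Lemma 2(a), the geodesic consists of $O((k-j)/L)$ forward crossings and of stretches made of short returns. For the stretches, use Lemma 3(b) and the monotonicity of $Y-W$. For a crossing from $i$ to $i+t$, Lemma 4(a,c) gives

$$Y_{i+t}-Y_i\ge b+\mu(t-m)-\tilde O(\sqrt{|t-m|}).$$

By (8) and (6), the reward exceeds this by at most $\tilde O(L^{1/3})$.

(b) On each maximal run of steps, $Y$ and $W$ have the same increments, and Lemma 3(a) applies. For each jump there is a path with reward at least $b-\tilde O(L^{1/3})$. By Lemma 4(b), the increment of $Y$ over the jump is at most $b+\tilde O(L^{1/3})$. There are $O((k-j)/L)$ jumps.

(c) Let $j\le k$. Lemma 3(a) gives $X_k-X_j\ge-\tilde O(\sqrt L)$. The geodesic traced back from $(0,k)$ visits the defect at some $j'\in[j-AL,j]$. By (a) and Lemma 4(c), $X_k-X_{j'}\le\tilde O(\lambda)$. Finally, $X_j-X_{j'}\ge-\tilde O(\sqrt L)$. ∎

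## 5. Results

Put

$$Q=\sigma\sqrt L\,\Psi\!\Big(\frac K{\sigma\sqrt L}\Big).$$

For a standard normal $Z$ we have $\Psi(z)=\mathbb E[z+Z\mid z+Z>0]$. We use two elementary properties. First, $0\le\Psi(z)-z_+\le C/(1+|z|)$. Second, $(z,\tau)\mapsto\tau\Psi(z/\tau)$ is Lipschitz, because $\Psi'$ and $\Psi-z\Psi'$ are bounded.

Throughout this section, $M$ is the multiple of $\ell$ nearest to $L^3$.

### The growth velocity

**Theorem 1.** *Uniformly in $\rho_0L\le N\le L/2$,*

$$J=\frac{N-Q}L\Big(1-\frac{N-Q}L\Big)+\tilde O(L^{-2/3}).$$

*Proof.* The geodesic traced back from $(0,M)$ visits the defect at a label in $[L^2-AL,L^2]$. The backward route from $M$ visits a label in $[L^2-m,L^2]$. At both labels $|Y|=\tilde O(L^2)$. Lemma 5(a,b) therefore gives, w.o.p.,

$$J_c\big(T(0,M)-T(0,L^2)\big)-\tilde O(L^{7/3})\le M+Y_M\le J_cT(0,M)+\tilde O(L^{7/3}).$$

Take expectations, using (3) and $\mathbb EY_M=M\,\mathbb E\Sigma/m$. We obtain

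$$\beta:=\frac{J_c}J-1=\mu+\frac am+\tilde O(L^{-2/3}),\qquad a:=\mathbb E\Sigma-\mu m=\tau\Psi(-b/\tau)-K_+ .\tag{9}$$

If $|K|\ge\ell$, then $|b|\ge c\ell$, and both $a$ and $Q-K_+$ are $O(L^{1/3})$.

If $|K|\le\ell$, then (7) gives $\tau=\sigma\sqrt L+O(L^{1/6})$, and hence $a=Q-K_++O(L^{1/3})$. In this case also $J_*^2/(J_cm)=(1-2\rho_*)L^{-1}(1+O(\ell/L))$.

Since $a=O(\sqrt L)$, in both cases

$$J=J_*-\frac{J_*^2a}{J_cm}+\tilde O(L^{-2/3})=J_*-(1-2\rho_*)\frac{Q-K_+}L+\tilde O(L^{-2/3}).$$

This is the claim, because $(N-Q)/L=\rho_*-(Q-K_+)/L$. ∎

We note from (9) that $\mathbb EX_k=\beta k$ with $|\beta|=O(\lambda/L)$.

### The dip

**Theorem 2.** *Uniformly in $\rho_0L\le N\le L/2$,*

$$d=\sigma\sqrt L\,\Psi\!\Big(\frac K{\sigma\sqrt L}\Big)-\frac{K_+^2}{vL}+\tilde O(L^{1/3}+R),$$

*where $R=\min\{K_-^{3/2}L^{-1/2},\,L/K_-\}\le L^{2/5}$.*

*Proof.* Let $\rho_L<1/2$ solve $\rho_L(1-\rho_L)=J$, and put $Q'=N-L\rho_L$. By Theorem 1, $Q'=Q+\tilde O(L^{1/3})$. We compare $\bar N_x$ with

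$$N_x^0=\max\{\rho_Lx,\;N-(1-\rho_L)(L-x)\}.$$

Inserting $N^0_x$ in (1) gives

$$Q'-\frac{(Q'_+)^2}{(1-2\rho_L)L}+O(1)=Q-\frac{K_+^2}{vL}+\tilde O(L^{1/3}).$$

Indeed, for $K\le\ell$ both quadratic terms are $\tilde O(L^{1/3})$. For $K>\ell$ we have $Q'=K+\tilde O(L^{1/3})$ and $\rho_L=\rho_c+\tilde O(L^{-2/3})$. It remains to bound the average of $|\bar N_x-N_x^0|$.

*Lower bound.* Take $x\ne x'$ in $[0,L]$ and $y=x'-x$. Let $\rho=\rho_L$ if $y>0$ and $\rho=1-\rho_L$ if $y<0$. Let $n=\lceil\nu_\rho(y)\rceil$. Lemma 2(c) gives

$$T(x',M+n)-T(x,M)\ge g(y,n)-\tilde O(L^{1/3}).$$

By (3) and (4), $\bar N_{x'}-\bar N_x\ge\rho y-\tilde O(L^{1/3})$. Placing one of the two points at $0$ or $L$, we get

$$N_x^0-\tilde O(L^{1/3})\le\bar N_x\le\rho_Lx+Q'+\tilde O(L^{1/3}).$$

For $K<0$ we have $Q\le CL/K_-$. This proves the theorem for $K\le-L^{3/5}$, so we now assume $K>-L^{3/5}$.

*Upper bound.* Define

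$$H_k=\max_{|i|\le A'L}\big(X_{k+i}-c_1i^2/L\big),$$

with $A'$ large and $c_1$ small. By Lemma 5(c) we can choose $\Lambda=\tilde O(\lambda)$ so that w.o.p. $|X_k-X_j|\le\Lambda$ for $|k-j|\le A'L$. The maximum is then attained at $|i|\le u:=\lceil(L\Lambda/c_1)^{1/2}\rceil$. For such $i$, Lemma 3(a) gives

$$X_{k+i}\le X_{k+u}-(W_{k+u}-W_k)+(W_{k+i}-W_k)+\tilde O(L^{1/3}).$$

By (6) it follows that $H_k\le X_{k+u}-(W_{k+u}-W_k)+\tilde O(L^{1/3})$. Since $W$ is centred and $|\beta|u=\tilde O(\lambda^{3/2}L^{-1/2})$,

$$\mathbb EH_k\le\beta k+\mathcal E,\qquad\mathcal E=\tilde O(L^{1/3}+R).\tag{10}$$

Fix $0<x<L$, and put $\nu=\lceil\nu_{\rho_c}(x)\rceil$ and $\nu'=\lceil\nu_{1-\rho_c}(x-L)\rceil$. The last defect vertex on the geodesic to $(x,k)$ is $(0,k-n)$ or $(L,k-n)$, for some $n\le AL$. Apply Lemma 2(b) with $\rho=\rho_c$ in the first case and $\rho=1-\rho_c$ in the second. This gives

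$$J_cT(x,k)-k\le\max\big\{\rho_cx+H_{k-\nu},\;N-(1-\rho_c)(L-x)+H_{k+N-\nu'}\big\}+\tilde O(L^{1/3}).\tag{11}$$

The deterministic parts of the two entries differ by $K-v(L-x)$. W.o.p. the random parts differ by at most $2\Lambda$.

If $K-v(L-x)<-2\Lambda$, the first entry is the larger. Take expectations with $k=M$ and use (3), (10) and (4):

$$(1+\beta)(\bar N_x+\nu)\le\nu+\rho_cx+O(\mathcal E)=J_c\,g(x,\nu)+O(\mathcal E).$$

Divide by $1+\beta=J_c/J$. Since $Jg(x,\nu)\le\nu+\rho_Lx$ by (4), we get $\bar N_x\le\rho_Lx+O(\mathcal E)$.

If $K-v(L-x)>2\Lambda$, the second entry is the larger. In the same way,

$$\bar N_x-N+\nu'\le J\,g(x-L,\nu')+O(\mathcal E)\le\nu'-(1-\rho_L)(L-x)+O(\mathcal E).$$

In both cases $\bar N_x\le N_x^0+O(\mathcal E)$.

The remaining $x$ form an interval of $O(\Lambda)$ sites. As $\bar N_x-N_x^0$ is Lipschitz in $x$, it is $O(\Lambda+\mathcal E)$ there. These sites add $O(\Lambda^2/L)=\tilde O(L^{1/5})$ to the average. ∎

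Theorem 2 gives the following regimes.

| Number of particles | Dip |
|---|---|
| $N/L\to\rho\in(\rho_c,1/2]$ | $d/L\to(\rho-\rho_c)(1-\rho_c-\rho)/v$ |
| $N=\rho_cL+\kappa\sqrt L+O(1)$ | $d=\sigma\sqrt L\,\Psi(\kappa/\sigma)+\tilde O(L^{1/3})$ |
| $N=\lfloor\rho_cL\rfloor$ | $d=\sigma\sqrt{2L/\pi}+\tilde O(L^{1/3})$ |
| $N=\lfloor\rho_cL-L^\theta\rfloor$, $\ 1/2<\theta<3/5$ | $d/L^{1-\theta}\to\sigma^2$ |
| $N/L\to\rho\in(0,\rho_c)$ | $d=\tilde O(L^{1/3})$ |

### The shape of the weakly pinned surface

**Theorem 3.** *Let $K/\sqrt L\to\kappa\in\mathbb R$ and $x(u)=\lfloor u(L-\ell)\rfloor$. In the stationary state, the process*

$$L^{-1/2}\big(N_{x(u)}-\rho_c\,x(u)\big),\qquad0\le u\le1,$$

*converges in law, in the uniform topology, to $\sigma B(u)$, where $B$ is a Brownian motion conditioned on $\sigma B(1)\le\kappa$.*

Since $h(x)-h(0)=vx-2(N_x-\rho_cx)$, this describes the surface. The missing amount $(\kappa-\sigma B(1))\sqrt L$ is the excess of particles jammed in the last $\ell$ sites before the defect. Its limit law is a truncated Gaussian.

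*Proof.* Here $b$ and $\mu L$ are $O(\sqrt L)$. Call a multiple $a$ of $\ell$ *good* if

$$W_{j+m}-W_j\ge b+\sqrt L\qquad\text{for all } j\in[a-2m,a].$$

After rescaling, $W$ converges to a Brownian motion, so this event has probability bounded away from zero. Such events at spacing $3m$ are independent. Hence, for any fixed $C$, w.o.p. there is a good $a\in[M-L\log^3L,\,M-CL]$.

Suppose that a geodesic contains a forward crossing from $j<a$ to $j+t>a$. Comparing it with the path of Lemma 3(a) and using (8) gives

$$W_{j+t}-W_j\le b+\mu(t-m)-c(t-m)^2/L+\tilde O(L^{1/3}).$$

This forces $|t-m|=\tilde O(L^{3/4})$. Then $j\ge a-2m$ and $W_{j+m}-W_j\le b+\tilde O(L^{3/8})$, which contradicts goodness. So every geodesic that passes the label $a$ visits the defect within $\log^2L$ of $a$.

By Lemma 4(a,b), no backward route jumps over $a$ either. Lemma 5(a,b) now gives

$$X_k-X_a=Y_k-Y_a+\tilde O(L^{1/3})\qquad\text{for }|k-M|\le CL.\tag{12}$$

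The lower bound in (12) extends from multiples of $\ell$ to all $k$ by Lemma 3(a).

By (12), Lemma 4(c) and (6), $H_k=X_k+\tilde O(L^{1/3})$. For $x\le L-\ell$ the first entry in (11) is the larger, and Lemma 2(c) supplies the matching lower bound. Thus

$$J_cT(x,k)=k+\rho_cx+X_{k-\nu}+\tilde O(L^{1/3}).\tag{13}$$

Take a time in $[T(0,M),T(0,M+\ell))$. Let $k$ and $j$ be the last particles to have left the sites $0$ and $x$ by that time, so that $N_x=k-j$. From (13),

$$N_x-\rho_cx=X_{j-\nu}-X_k+\tilde O(L^{1/3}).$$

The right side is $\tilde O(\sqrt L)$. Also $\rho_cx+\nu=J_cx/v+O(1)$. By (7), $j-\nu=M-mx/L+O(\ell)$. So w.o.p., uniformly in the time and in $x\le L-\ell$,

$$N_x-\rho_cx=Y_{M-mx/L}-Y_M+\tilde O(L^{1/3}).$$

By Lemma 4(a), $u\mapsto Y_{M-um}-Y_M$ is a Gaussian walk of total variance $\sigma^2L(1+o(1))$. It is conditioned to end below $-b=\kappa\sqrt L+o(\sqrt L)$. After division by $\sqrt L$ it has the stated limit.

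Finally, $J\,(T(0,M+\ell)-T(0,M))/\ell$ is nonnegative, has mean 1 and tends to 1 in probability. It therefore tends to 1 in $L^1$. The first formula of (3), with $k=M$, $n=\ell$ and $F$ a bounded Lipschitz function of the rescaled profile, transfers the limit to the stationary state. ∎

## 6. Conclusions and discussion

Weak pinning does occur in the single-step model, as Slanina and Kotrla proposed, but at a different tilt and with a different exponent. It occurs at the critical densities $\rho_c$ and $1-\rho_c$, where $\gamma=1/2$ for every $0<\alpha<1$. The current $J_c$ varies continuously from $1/4$ to $0$ with $\alpha$ [4], so every density in $(0,1)$ other than $1/2$ is critical for some defect strength. At that point the current has the finite-size correction

$$J=J_c-v\sigma\sqrt{2/(\pi L)}+\tilde O(L^{-2/3}).$$

The defect strength enters the scaling laws only through $\rho_c$ and $\sigma$. We have no closed formula for these constants. They are defined by the mean and variance of the passage time along a single defect line.

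For the horizontal surface, Theorem 2 gives $d=vL/4+\tilde O(L^{1/3})$. The value $\gamma=0.58496$ of [1] can therefore only be an effective exponent for short samples. This is consistent with [7], by which $v$ is smaller than any power of $\alpha$.

For a fixed density outside $[\rho_c,1-\rho_c]$ we have proved only that $\gamma\le1/3$. We expect the dip to stay bounded there, but our method does not resolve heights below the scale $L^{1/3}$ of the bulk fluctuations. Deciding this would show whether the critical tilt is the only fixed tilt with weak pinning.
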